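# Reconfiguring Independent Transversals in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the vertices of a graph of maximum degree $\Delta$ be partitioned into blocks. An independent transversal is an independent set with one vertex in each block. If all blocks have more than $2\Delta$ vertices, then any two independent transversals can be transformed into each other by changing one vertex at a time. Hajebi and Haxell asked whether, for fixed $\varepsilon>0$ and unbounded $\Delta$, a transformation of polynomial length can be found in polynomial time when the blocks have size at least $(2+\varepsilon)\Delta$. We answer this question affirmatively with a deterministic algorithm. It works on arbitrary graphs under a fractional domination condition. The constant $2$ is optimal, since reachability is PSPACE-complete for blocks of size $2\Delta-1$. We also show that reachability is fixed-parameter tractable (FPT) when parameterized by $\Delta$ and the number of blocks of size at most $2\Delta$.

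## 1 Introduction

Many problems on colorings, hypergraph matchings and resource allocation ask for one vertex from each block of a partitioned graph, with no two chosen vertices adjacent. Such a set is an *independent transversal* (IT). Haxell [11] proved that an IT exists if every block has at least $2\Delta$ vertices, where $\Delta$ is the maximum degree.

In the reconfiguration version of the problem, a *move* replaces one vertex of an IT by another vertex of the same block, and the result must again be an IT. Buys, Kang and Ozeki [4] showed that any two ITs are joined by a sequence of moves if all blocks have at least $2\Delta+1$ vertices, and that $2\Delta$ vertices do not suffice. Hajebi and Haxell [8] recently gave an efficient algorithm for graphs without large claws. Its running time is polynomial only when the claw size is fixed, which in the present setting means that $\Delta$ is fixed. They posed the following question [8, Problem 9.3].

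> Fix $\varepsilon>0$, and suppose that every block has at least $(2+\varepsilon)\Delta$ vertices. Can a sequence of polynomially many moves between two given ITs be found in polynomial time?

Our main result is that it can. Throughout, $n$ is the number of vertices and $m\ge2$ is the number of blocks.

### Our Contribution

Table 1 summarizes the results.

**Table 1.** Reconfiguration of independent transversals.

| Minimum block size | Degree $\Delta$ | Result |
|---|---|---|
| $2\Delta+1$ | arbitrary | a sequence exists [4] |
| $(2+\varepsilon)\Delta$ | fixed | found in polynomial time [8] |
| $(2+\varepsilon)\Delta$ | arbitrary | found in polynomial time (Cor. 2) |
| $2\Delta+1$, except for $k$ blocks | parameter | reachability FPT in $k+\Delta$ (Thm. 11) |
| $2\Delta-1$ | fixed, at least $2$ | reachability PSPACE-complete (Prop. 12) |

Our approach resembles in outline the algorithm of Hatanaka et al. [10] for non-deterministic constraint logic (NCL) with few weight-two edges. That algorithm has two ingredients. It maps the configurations to a bounded number of classes and solves the problem on the classes. It then removes the remaining differences one at a time, by reaching a configuration with slack at a single place. The moves that create the slack avoid the difference, so they can be replayed backwards afterwards.

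Our answer to the question above has a step similar to the second ingredient. We freeze the blocks on which the two ITs differ and move only in the other blocks, until some frozen block has a vertex that is available to both ITs. Following [10], we call this task Problem A.

To solve Problem A, we build layers of protected vertices and move away the vertices of the IT that block them. The difficulty for large $\Delta$ is that a protected vertex can have very many blockers. Removing almost all blockers of a layer may then free almost nothing. Our new tool is a layer that is *thinned while it is in use*. It starts as a large, evenly spread multiset, and it is halved whenever it outnumbers its blockers. The losses of all halvings have a bounded sum, so the analysis does not depend on $\Delta$. The resulting exponent is $O(\varepsilon^{-1}\log(2/\varepsilon))$.

In analogy with [10], we also consider instances with $k$ blocks of size at most $2\Delta$. We classify the ITs by their restriction to a bounded set of blocks, and we prove that reachability of the classes is equivalent to reachability of the ITs.

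### Related Work

The search through blockers goes back to Haxell [11]. Arguments of this type for two ITs appear in [4, 8]. Layers with lazy updates and logarithmically rounded signatures are due to Annamalai, Kalaitzis and Svensson [3] and Annamalai [2]; see also Davies, Rothvoss and Zhang [5]. Graf and Haxell [7] adapted them to find an IT when the claw size is bounded.

For finding a single IT, Graf, Harris and Haxell [6] removed the dependence on $\Delta$. They pass to a random subgraph of bounded degree by the Lovász Local Lemma, a step that Harris [9] derandomized. This does not directly apply to reconfiguration, because the subgraph would have to contain the two given ITs, and a vertex can have many neighbors in them. We borrow the idea of reducing degrees by random halving, but apply it inside the layers during the search.

Section 4 uses the edge-deletion argument of Meshulam [13]. Topological methods were applied to the reconfiguration of ITs by Wdowinski [14].

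### Organization

Section 2 fixes the notation. Section 3 contains the polynomial-time algorithm, and Section 4 contains the FPT algorithm. Section 5 lists open problems. The hardness proof is in the appendix.

## 2 Preliminaries

Let $G=(V,E)$ be a graph with a partition of $V$ into nonempty blocks $V_1,\dots,V_m$. Edges inside a block affect neither the ITs nor the moves, so we assume that there are none. We identify blocks with their indices, and put $V_B=\bigcup_{i\in B}V_i$ for $B\subseteq[m]$. An *IT of $B$* is an independent subset of $V_B$ with one vertex in each block of $B$. We write $S\leftrightsquigarrow T$ if a sequence of moves transforms $S$ into $T$. The *length* of a sequence is its number of moves.

For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in $X$. For a function $f$ on $V$, let $f(X)=\sum_{v\in X}f(v)$. A nonnegative function $f$ *covers* $X$ if $f(N(x))\ge1$ for every $x\in X$.

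An *$\varepsilon$-obstruction* is a pair $(B,f)$ such that $B\ne\emptyset$, the function $f$ covers $V_B$, and
$$f(V)<(2+\varepsilon)|B|.$$
If $f$ covers $V_B$ and all degrees are at most $\Delta$, then $|V_B|\le\sum_{x\in V_B}f(N(x))\le\Delta f(V)$. Hence there is no $\varepsilon$-obstruction when all blocks have at least $(2+\varepsilon)\Delta$ vertices.

We take $0<\varepsilon\le1$. After decreasing $\varepsilon$ by a factor of at most two, we may assume that $1/\varepsilon$ is an integer. We put $\lambda=\varepsilon^{-1}\log(2/\varepsilon)$. All constants hidden in $O(\cdot)$ are absolute.

## 3 Reconfiguration for large blocks

This section establishes the following theorem, which assumes nothing about degrees or claws.

**Theorem 1.** *There is a deterministic algorithm that, given $G$, $\varepsilon$ and two ITs $S$ and $T$, returns either an $\varepsilon$-obstruction or a sequence of length $m^{O(\lambda)}$ from $S$ to $T$. It runs in time $m^{O(\lambda)}\cdot\mathrm{poly}(n)$.*

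The observation in Section 2 gives the answer to the question of Hajebi and Haxell.

**Corollary 2.** *Fix $\varepsilon>0$. If every block has at least $(2+\varepsilon)\Delta$ vertices, then a sequence of length $m^{O(\lambda)}$ between any two ITs can be found in deterministic polynomial time.*

Taking $\varepsilon=1/\Delta$ gives length $m^{O(\Delta\log(2\Delta))}$ for blocks of size $2\Delta+1$.

List colorings of a graph are the ITs of the graph on the pairs (vertex, color), in which two pairs are adjacent if they give adjacent vertices the same color. So we also obtain a recoloring result.

**Corollary 3.** *Fix $\varepsilon>0$. Suppose that each vertex $v$ of a graph has a list of at least $(2+\varepsilon)d$ colors, and that each of these colors is in the lists of at most $d$ neighbors of $v$. Then a recoloring sequence between any two proper list colorings can be found in polynomial time.*

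We reduce Theorem 1 to an auxiliary problem in Section 3.1, develop the layers in Section 3.2, and solve the auxiliary problem in Section 3.3.

### 3.1 Algorithm

Consider the following problem.

> **Problem A**
>
> **Input:** A nonempty set $A\subseteq[m]$, a set $W\subseteq V$ with $|W|\le2|A|$, and an IT $M$ of $[m]\setminus A$ that is disjoint from $N(W)$.
>
> **Task:** Transform $M$ into some $M^*$, through ITs of $[m]\setminus A$ that are disjoint from $N(W)$, and find a vertex $x\in V_A\setminus N(W\cup M^*)$.

For ITs $S\ne T$, let $A$ be the set of blocks on which they differ. Put $W=(S\cup T)\cap V_A$ and $M=S\cap T$. This is an instance of Problem A, which we call the *instance of $(S,T)$*. The next lemma is our counterpart of the cycle-reversal lemma of [10].

**Lemma 4.** *A solution with $\ell$ moves to the instance of $(S,T)$ yields ITs $S'$ and $T'$ that differ on fewer blocks than $S$ and $T$, together with sequences of length at most $\ell+1$ from $S$ to $S'$ and from $T$ to $T'$.*

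*Proof.* The moves of the solution take place outside $V_A$ and avoid $N(W)$. They are therefore legal both in $S$ and in $T$. They lead to $M^*\cup(S\cap V_A)$ and $M^*\cup(T\cap V_A)$. The vertex $x$ has no neighbor in either set, so both can move to $x$ in its block, unless they already contain it. The resulting ITs agree on that block and on all blocks outside $A$. ∎

**Algorithm 1.**

1. While $S\ne T$, do the following.
   - Solve the instance of $(S,T)$. If an $\varepsilon$-obstruction is found instead, return it.
   - Replace $(S,T)$ by the pair $(S',T')$ of Lemma 4, and record both sequences.
2. Return the moves made from $S$, followed by the moves made from $T$, undone in reverse order.

The loop is executed at most $m$ times. It thus suffices to find, in time $m^{O(\lambda)}\cdot\mathrm{poly}(n)$, either an $\varepsilon$-obstruction or a solution to Problem A with $m^{O(\lambda)}$ moves.

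### 3.2 Layers

We use the constants
$$L_0=2^{90},\qquad \delta=\frac{\varepsilon}{16},\qquad \beta=\frac{\delta}{64L_0},\qquad \mu=\frac{\varepsilon}{4},\qquad \eta=2\mu\beta .$$
In this subsection, "polynomial" means polynomial in $n$ and $1/\varepsilon$.

Let $M$ be the current IT of $[m]\setminus A$, and let $P$ be a multiset of vertices. Elements of $P$ are always counted with multiplicity. The *blockers* of an element are its neighbors in $M$, and $Y(P)=M\cap N(P)$ is the set of all blockers.

For a positive integer $L$, we call $P$ *$L$-spread* if

- every block contains at most $L$ elements of $P$, and
- every vertex of $M\cup P$ has at most $L$ neighbors in $P$.

We call $P$ *separated* if it is independent, has at most one element in each block, and has no two elements with a common blocker.

The first lemma creates a layer.

**Lemma 5.** *Let $B\subseteq[m]$ have size $y\ge1$, let $D\subseteq V$ satisfy $|D|\le(2+\varepsilon/2)y$, and put $L=2n/\delta$. In polynomial time we can find either an $\varepsilon$-obstruction or an $L$-spread multiset $P$ on $V_B\setminus N(D)$ with $|P|/L\ge\delta y/2$.*

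*Proof.* Put $C=V_B\setminus N(D)$. Maximize $w(C)$ over the nonnegative functions $w$ supported on $C$, subject to
$$w(V_i)\le1\quad(i\in B),\qquad w(N(v))\le1\quad(v\in V).$$

Suppose first that the optimum is at least $\delta y$. Let $P$ contain $\lfloor Lw(x)\rfloor$ copies of each $x\in C$. Then $P$ is $L$-spread, and $|P|\ge L\delta y-n\ge L\delta y/2$.

Otherwise, linear programming duality gives nonnegative numbers $a_i$ for $i\in B$ and a nonnegative function $g$ on $V$ such that
$$\sum_{i\in B}a_i+g(V)<\delta y,\qquad a_i+g(N(x))\ge1\quad(i\in B,\ x\in C\cap V_i).$$
Let $B'=\{i\in B:a_i\le1/2\}$. Then $|B'|>(1-2\delta)y>0$. The function $f=\mathbf 1_D+2g$ covers $V_{B'}$, and
$$f(V)<(2+\varepsilon/2+2\delta)y=(2+\varepsilon-6\delta)y\le(2+\varepsilon)(1-2\delta)y<(2+\varepsilon)|B'|.$$
So $(B',f)$ is an $\varepsilon$-obstruction. ∎

The next lemma thins a layer. Its hypothesis $|Y(P)|\le|P|$ bounds the number of constraints that have to be preserved, and this makes the loss independent of the degrees in $G$.

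**Lemma 6.** *Let $P$ be $L$-spread, with $L>L_0$ and $|Y(P)|\le|P|$. Put $L'=\lfloor L/2+L^{0.9}\rfloor$, so that $L'\le3L/4$. In time polynomial in $n$ and $L$, we can find an $L'$-spread multiset $P'\subseteq P$ with*
$$\frac{|P'|}{L'}\ge\bigl(1-4L^{-0.1}\bigr)\frac{|P|}{L}.$$

*Proof.* Consider the following *test sets*:

- the elements of $P$ in $V_i$, for each block $V_i$ that meets $P$;
- the elements of $P$ in $N(v)$, for each $v\in Y(P)\cup P$.

There are at most $3|P|$ test sets, and each has at most $L$ elements.

Select each element of $P$ with probability $1/2$, making the choices $4$-wise independent. A test set is *overloaded* if more than $L'$ of its elements are selected. The number of selected elements in a test set has mean at most $L/2$ and fourth central moment at most $3L^2/16$. By Markov's inequality, a test set is overloaded with probability at most
$$\frac{3L^2/16}{L^{3.6}}=\frac{3}{16}L^{-1.6}.$$

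Let $P'$ consist of the selected elements that lie in no overloaded test set. Then $P'$ is $L'$-spread, and
$$\mathbb E|P'|\ge\frac{|P|}{2}-3|P|\cdot L\cdot\frac{3}{16}L^{-1.6}\ge\Bigl(\frac12-L^{-0.6}\Bigr)|P|.$$
There is an explicit $4$-wise independent sample space of size polynomial in $|P|$ [1], and $|P|\le Lm$. By trying all its points, we find a $P'$ that attains this bound. Finally,
$$\frac{|P'|}{L'}\ge\frac{1-2L^{-0.6}}{1+2L^{-0.1}}\cdot\frac{|P|}{L}\ge\bigl(1-4L^{-0.1}\bigr)\frac{|P|}{L}.\qquad∎$$

Once $L$ is at most $L_0$, we can afford to lose a factor that depends on $L$.

**Lemma 7.** *Let $P$ be $L$-spread with $|Y(P)|\le|P|$. A separated subset of $P$ of size at least $|P|/(8L^2)$ can be found greedily.*

*Proof.* There are at most $L|Y(P)|\le L|P|$ pairs of an element and one of its blockers. So at least half of the elements have at most $2L$ blockers. We choose among these elements.

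After choosing an element, discard all elements in its block, all elements adjacent to it, and all elements that share a blocker with it. This removes at most $L+L+2L^2\le4L^2$ elements, including the chosen one. ∎

A *layer over $y$* starts as a multiset $P$ from Lemma 5 with $|B|=y$, together with its parameter $L$. At this point it is called *coarse*. Afterwards it changes only through the following procedure.

> **Repair.** While the layer is coarse and $|Y(P)|<|P|$, do the following. If $L>L_0$, replace $(P,L)$ by the pair $(P',L')$ of Lemma 6. Otherwise, replace $P$ by the separated subset of Lemma 7, and call the layer *fine* from then on.

Repair takes polynomial time and never enlarges $P$ or $Y(P)$. A repaired layer is *ripe* if it is fine and more than $\mu|P|$ of its elements have no blocker. Otherwise it is *stable*.

Between two repairs, $M$ may change. We say that the layer is *protected* if no vertex that enters $M$ during its lifetime has, at that moment, a neighbor in $P$.

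**Lemma 8.** *The following hold for a protected layer over $y$ after every repair.*

1. *If it is stable, then $|Y(P)|\ge\beta y$ and $|P|\le(1+\varepsilon/2)|Y(P)|$.*
2. *If it is ripe, then its elements without blockers form an independent set of at least $\eta y$ vertices in distinct blocks.*

*Proof.* Protection ensures that changes of $M$ create no new blockers. So a coarse layer remains $L$-spread, and a fine layer remains separated.

The values of $L$ to which Lemma 6 is applied exceed $L_0$, and each is at most $3/4$ of the previous one. Over the whole lifetime of the layer, we therefore have
$$\sum 4L^{-0.1}\le\frac{4\cdot2^{-9}}{1-(3/4)^{0.1}}<\frac12 .$$
Hence $|P|/L\ge\delta y/4$ as long as the layer is coarse. A repaired coarse layer satisfies $|Y(P)|\ge|P|\ge\delta y/4\ge\beta y$. This proves (1) for coarse layers.

Lemma 7 is applied with $L\le L_0$. So a fine layer has size
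$$|P|\ge\frac{\delta y/4}{8L_0}=2\beta y .$$
If it is stable, then at least $(1-\mu)|P|$ elements have a blocker, and these blockers are distinct. Thus $|Y(P)|\ge(1-\mu)|P|\ge\beta y$. Since $(1-\mu)(1+\varepsilon/2)\ge1$, the second inequality of (1) follows too.

If it is ripe, then more than $\mu|P|\ge\eta y$ elements have no blocker. Since the layer is separated, (2) follows. ∎

### 3.3 Algorithm for Problem A

We keep a stack of layers $P_1,\dots,P_\ell$. Let $Y_j=Y(P_j)$. Let $B_0=A$, and for $j\ge1$ let $B_j$ be the set of blocks that meet $Y_j$. Thus $|B_j|=|Y_j|$ for $j\ge1$. Put
$$y_j=\sum_{i=0}^{j}|B_i|,\qquad D_j=W\cup\bigcup_{i=1}^{j}(P_i\cup Y_i).$$

**Algorithm 2.** Start with $\ell=0$ and repeat the following *round*.

1. Apply Lemma 5 to $B_0\cup\dots\cup B_\ell$ and $D_\ell$. If it gives an $\varepsilon$-obstruction, return it. Otherwise, push the new layer onto the stack, increase $\ell$, and repair the layer.
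2. While the top layer $P_\ell$ is ripe, do the following.
   - (a) Let $F$ be the set of its elements without blockers. Choose $j<\ell$ such that $F_j=F\cap V_{B_j}$ has size at least $\eta|B_j|$.
   - (b) If $j=0$, return the moves made so far and any vertex $x\in F_0$.
   - (c) Otherwise, move $M$ to the vertices of $F_j$, one at a time. Delete the layers above $P_j$, set $\ell=j$, and repair $P_j$.

**Lemma 9.** *Every step of Algorithm 2 is well defined, and its output is correct. At the start of each round, all layers are stable.*

*Proof.* We maintain the following invariants for each layer $P_j$ on the stack.

- (I1) $P_j$ is a protected layer over $y_{j-1}$.
- (I2) $P_j$ lies in the blocks of $B_0\cup\dots\cup B_{j-1}$ and is disjoint from $N(D_{j-1})$.
- (I3) If $j<\ell$, then $P_j$ is stable.

By (I2), no element of $P_j$ has a blocker in $Y_1\cup\dots\cup Y_{j-1}$. So the sets $Y_j$ are pairwise disjoint, and hence so are $B_0,\dots,B_\ell$.

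A round ends only when the top layer is stable. By (I3), all layers are then stable. Lemma 8(1) gives
$$|D_\ell|\le2|A|+(2+\varepsilon/2)\sum_{j=1}^{\ell}|Y_j|\le(2+\varepsilon/2)\,y_\ell .$$
So Lemma 5 applies in Step 1, and the new layer satisfies the invariants.

In Step 2(a), Lemma 8(2) gives $|F|\ge\eta\sum_{j<\ell}|B_j|$. By (I2), a suitable index $j$ exists. The set $F$ is independent, and its vertices lie in distinct blocks. They have no neighbor in $M$ and, by (I2), no neighbor in $W$. Hence the output of Step 2(b) solves Problem A, and the moves of Step 2(c) are legal.

It remains to check the invariants after Step 2(c). By (I2), the vertices that enter $M$ have no neighbor in $P_1\cup\dots\cup P_j$. So all remaining layers are protected. The vertices that leave $M$ belong to $Y_j$. Thus the layers below $P_j$ and their blockers are unchanged, as are $y_{j-1}$ and $D_{j-1}$. Repairing $P_j$ only removes elements from it. Therefore (I1)–(I3) still hold. ∎

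**Lemma 10.** *Algorithm 2 stops after $m^{O(\lambda)}$ rounds.*

*Proof.* At the start of a round, define
$$s_j=\bigl\lfloor\log_{1/(1-\eta)}|Y_j|\bigr\rfloor\qquad(1\le j\le\ell),$$
and call $(s_1,\dots,s_\ell,\infty)$ the *signature*. These numbers are well defined, because a stable layer has at least one blocker.

We claim that every completed round decreases the signature lexicographically. If Step 2(c) is not executed, then the entry $\infty$ is replaced by a finite entry, and the earlier entries are unchanged. Otherwise, let $j$ be the index in the last execution of Step 2(c). The layer $P_j$ existed at the start of the round, and the layers below it are unchanged. The set $Y_j$ has lost at least an $\eta$-fraction of its vertices and gained none. So $s_j$ decreases by at least one, which proves the claim.

We now count the signatures. By Lemma 8(1), we have $y_j\ge(1+\beta)y_{j-1}$. Since $1\le y_j\le m$, it follows that
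$$\ell\le h:=\left\lceil\frac{\ln m}{\ln(1+\beta)}\right\rceil=O(\varepsilon^{-1}\log m).$$
Moreover, $0\le s_j\le(\ln m)/\eta\le h/\eta$.

Lemma 8(1) also gives $|Y_{j+1}|\ge\beta|Y_j|$. Hence $s_{j+1}\ge s_j-\kappa$, where $\kappa=\lceil\ln(1/\beta)/\eta\rceil$. So the numbers $s_j+j\kappa$ form a nondecreasing sequence of length at most $h$, with values in $\{0,\dots,R\}$ for $R=h(\kappa+\lceil1/\eta\rceil)$. This sequence determines the signature. The number of such sequences is
$$\binom{R+1+h}{h}\le\Bigl(\frac{e(R+1+h)}{h}\Bigr)^{h}=(2/\varepsilon)^{O(h)}=m^{O(\lambda)} .\qquad∎$$

*Proof of Theorem 1.* Within a round, the executions of Step 2(c) use decreasing indices $j$. So a round makes at most $m$ moves and takes time polynomial in $n$ and $1/\varepsilon$. By Lemmas 9 and 10, Algorithm 2 finds an $\varepsilon$-obstruction or a solution to Problem A with $m^{O(\lambda)}$ moves, in time $m^{O(\lambda)}\cdot\mathrm{poly}(n)$. The theorem now follows from Algorithm 1 and Lemma 4. ∎

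Algorithm 2 can also construct an IT from scratch. Add the blocks one at a time, each time taking $A$ to be the new block and $W=\emptyset$. This yields an IT or an $\varepsilon$-obstruction within the same time bound, without using the Local Lemma.

## 4 Reconfiguration parameterized by the number of small blocks

Let $\Delta\ge1$ bound the degrees of $G$. Call a block *small* if it has at most $2\Delta$ vertices, and let $k$ be the number of small blocks.

**Theorem 11.** *Whether $S\leftrightsquigarrow T$ can be decided in time $g(k,\Delta)+O(|V|+|E|)$, for a computable function $g$.*

Without a bound on $k$, the problem is hard even just below the threshold. The following reduction from NCL is proved in the appendix.

**Proposition 12.** *For every fixed $\Delta\ge2$, deciding whether $S\leftrightsquigarrow T$ is PSPACE-complete on graphs of maximum degree at most $\Delta$ whose blocks all have at least $2\Delta-1$ vertices.*

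Thus the constant $2$ in Corollary 2 cannot be lowered. Unless NP = PSPACE, this remains true if we only ask for short sequences between ITs that are reachable from each other.

The rest of this section proves Theorem 11.

### 4.1 Classification of the transversals

Two blocks are *adjacent* if an edge joins them. A nonempty set $U\subseteq[m]$ is *critical* if it is connected under this adjacency and $V_U\subseteq N(D)$ for some $D\subseteq V$ with $|D|\le2|U|$.

Put $q=(2\Delta+1)k$. Let $K$ be the set of blocks that lie on a path which starts at a small block and consists of at most $q$ blocks, each of size at most $2\Delta q$.

**Lemma 13.** *Every critical set is contained in $K$. The size of $V_K$ is bounded by a computable function of $k$ and $\Delta$.*

*Proof.* Let $U$ be critical, and suppose that it contains $k'$ small blocks. Then
$$(2\Delta+1)(|U|-k')\le|V_U|\le2\Delta|U|.$$
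So $|U|\le(2\Delta+1)k'\le q$. In particular, $k'\ge1$, and every block of $U$ has at most $2\Delta q$ vertices. Since $U$ is connected, $U\subseteq K$.

A block of size at most $2\Delta q$ is adjacent to at most $2\Delta^2q$ blocks. Hence $|K|\le k(2\Delta^2q)^q$. ∎

Let $\mathcal F$ be the set of ITs of $K$, and define the *class* of an IT $S$ by $\phi(S)=S\cap V_K$. Ignoring the moves outside $V_K$ shows that $S\leftrightsquigarrow T$ implies $\phi(S)\leftrightsquigarrow\phi(T)$ in $\mathcal F$. We prove the converse next.

### 4.2 Reconfiguration in $\mathcal F$

For a subgraph $H$ of $G$ and a set $B\subseteq[m]$, define a chain complex $\mathcal C(H,B)$ over $\mathbb F_2$. Its basis consists of the independent sets of $H$ that meet every block of $B$, graded by size. The boundary $\partial I$ is the sum of those sets $I-v$ that still meet every block of $B$. This is the augmented chain complex of all independent sets of $H$, modulo the subcomplex of sets that miss a block of $B$.

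Fix $J\subseteq[m]$ and a block $j\in J$ that belongs to no critical set.

**Lemma 14.** *Let $H$ be a subgraph of $G[V_J]$, let $U\subseteq J$ be a connected set of blocks containing $j$, and put $B=J\setminus U$. Suppose that $D\subseteq V$ and $t\in\{0,1\}$ satisfy*
$$V_J\setminus V(H)\subseteq N(D),\qquad |D|\le2(|U|-t).$$
*Then $\mathcal C(H,B)$ has no homology in sizes at most $|B|+t$.*

*Proof.* We use induction on $|V(H)|+|E(H)|$. Since $U$ is not critical, some vertex $u\in V_U$ lies outside $N(D)$. Hence $u\in V(H)$.

Suppose that $u$ is isolated in $H$. Define $\psi(I)=I+u$ if $u\notin I$, and $\psi(I)=0$ otherwise. The block of $u$ is not in $B$, so $\partial\psi+\psi\partial$ is the identity. Thus all homology vanishes.

Otherwise, let $uv$ be an edge of $H$, with $v\in V_i$. Let $H'$ be $H$ with this edge deleted. Let $H''$ be $H$ with $u$, $v$ and all their neighbors in $H$ deleted. The independent sets of $H'$ that are not independent in $H$ are exactly the sets $\{u,v\}\cup I$ with $I$ independent in $H''$. Hence $\mathcal C(H',B)/\mathcal C(H,B)$ is $\mathcal C(H'',B\setminus\{i\})$ with all sizes increased by two.

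By the long exact sequence, the homology of $\mathcal C(H,B)$ vanishes in size $s$ provided that

- the homology of $\mathcal C(H',B)$ vanishes in size $s$, and
- the homology of $\mathcal C(H'',B\setminus\{i\})$ vanishes in size $s-1$.

Let $s\le|B|+t$. The first condition holds by induction. For the second, put $D''=D\cup\{u,v\}$, and note that $V_J\setminus V(H'')\subseteq N(D'')$. There are three cases.

- If $i\in B$, apply induction to $H''$, $U\cup\{i\}$, $D''$ and $t$.
- If $i\in U$ and $t=1$, apply induction to $H''$, $U$, $D''$ and $0$.
- If $i\in U$ and $t=0$, then $s-1<|B|$, and there are no chains of size $s-1$. ∎

**Lemma 15.** *Let $S$ and $T$ be ITs of $J$. If $S\setminus V_j\leftrightsquigarrow T\setminus V_j$ as ITs of $J\setminus\{j\}$, then $S\leftrightsquigarrow T$.*

*Proof.* Put $H=G[V_J]$ and $B=J\setminus\{j\}$. The union of two ITs of $B$ that differ by a move is independent, and its boundary in $\mathcal C(H,B)$ is the sum of the two ITs. Summing these unions along the given sequence yields a chain $c$ of size $|B|+1$ with
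$$\partial c=(S\setminus V_j)+(T\setminus V_j)=\partial S+\partial T.$$
So $S+T+c$ is a cycle. By Lemma 14 with $U=\{j\}$, $D=\emptyset$ and $t=1$, it is a boundary.

Now discard all sets that miss $V_j$. This is a chain map to $\mathcal C(H,J)$, and it sends $c$ to zero. Hence $S+T$ is a boundary in $\mathcal C(H,J)$. Each basis element of size $|J|+1$ of this complex is the union of two ITs of $J$ that differ by a move. If $S\ne T$, we thus obtain a set of edges of the reconfiguration graph whose vertices of odd degree are exactly $S$ and $T$. These two vertices lie in the same component. ∎

*Proof of Theorem 11.* By Lemma 13, no block outside $K$ belongs to a critical set. Add these blocks to $K$ one at a time, applying Lemma 15 to the restrictions of $S$ and $T$. This shows that $\phi(S)\leftrightsquigarrow\phi(T)$ implies $S\leftrightsquigarrow T$.

The set $K$ can be computed in linear time by breadth-first search. By Lemma 13, the size of $\mathcal F$ is bounded in terms of $k$ and $\Delta$, so we can test $\phi(S)\leftrightsquigarrow\phi(T)$ exhaustively. ∎

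## 5 Conclusion

For blocks of size at least $(2+\varepsilon)\Delta$, independent transversals can be reconfigured in deterministic polynomial time, with no restriction on $\Delta$. At block size $2\Delta-1$, reachability is PSPACE-complete, and for fixed $\Delta$ this hardness requires an unbounded number of small blocks.

We have not tried to optimize the constant in the exponent, which is very large. Two questions remain. Is there always a sequence of polynomial length when the blocks have size $2\Delta+1$ and $\Delta$ is unbounded? Can the function in the obstruction of Theorem 1 be required to be integral?

## A Proofs Omitted from Section 4

*Proof of Proposition 12.* A sequence can be guessed move by move in polynomial space, so the problem is in PSPACE.

For hardness we reduce from NCL. Consider a loopless cubic graph in which the edge weights at each vertex are $(2,2,2)$, for an OR vertex, or $(2,1,1)$, for an AND vertex. A *configuration* is an orientation in which every vertex has incoming weight at least two. It is PSPACE-complete to decide whether two configurations are joined by a sequence of configurations in which each step reverses one edge [12].

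Each edge $uv$ gives two opposite literals, "$uv$ points to $u$" and "$uv$ points to $v$". The condition at an OR vertex is one clause of three literals. The condition at an AND vertex consists of two clauses $b\vee r_1$ and $b\vee r_2$, where $b$ belongs to the edge of weight two.

Create a block for each clause, with one vertex for each of its literals, and join all occurrences of opposite literals. Each literal occurs at most twice, so the maximum degree is at most two. Call an IT and a configuration *consistent* if all literals of the IT are true in the configuration. The following facts hold.

- Each IT is consistent with some configuration. All such configurations are mutually reachable, since they arise by orienting the undetermined edges arbitrarily.
- Each configuration is consistent with some IT. All such ITs are mutually reachable, since true literals are pairwise nonadjacent.
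- Two ITs that differ by a move have an independent union, so they are consistent with a common configuration.
- Two configurations that differ in one edge are consistent with a common IT. Indeed, a clause contains at most one literal of that edge, so it contains a literal that is true in both configurations.

Choose $S$ and $T$ consistent with the two given configurations. Then $S\leftrightsquigarrow T$ if and only if the configurations are reachable from each other.

It remains to enlarge the blocks. To add one vertex to a block, take two new copies of $K_{\Delta,\Delta}$, with sides $(X,X')$ and $(Z,Z')$, and choose $z\in Z$. Put $z$ into the given block. Create two new blocks $X\cup(Z\setminus\{z\})$ and $X'\cup Z'$, of sizes $2\Delta-1$ and $2\Delta$. Extend both $S$ and $T$ by the same vertex of $X$ and the same vertex of $Z'$.

A chosen vertex in $X$ excludes all of $X'$, and a chosen vertex in $Z'$ excludes all of $Z$. So every reachable IT meets both $X$ and $Z'$, and none contains $z$. The answer is therefore unchanged. Repeating this step brings every block to size at least $2\Delta-1$, while the maximum degree stays at most $\Delta$. ∎
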